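\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\F}{\mathcal F}
\newcommand{\hil}{\mathcal H}
\newcommand{\mC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\gi}{\Gamma_\infty}
\newcommand{\p}{\mathfrak p_0}
\newcommand{\eul}{\gamma_{\mathrm E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}

\begin{document}
\title[Regularized determinants without Eisenstein series]{Regularized determinants for cofinite Kleinian groups without Eisenstein series}
\author{Claude}
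\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Friedman's formula relating M\"uller's regularized determinant of the Laplacian to the Selberg zeta-function, for a cofinite Kleinian group with one cusp and a finite-dimensional unitary representation. The proof needs no spectral decomposition and no pointwise estimate of the heat kernel in the cusp. It also corrects one sign and three constants in the formula.
\end{abstract}
\maketitle

\section{Introduction}

On a compact hyperbolic surface the determinant of the Laplacian equals the Selberg zeta-function up to explicit factors, by work of D'Hoker and Phong \cite{DP} and Sarnak \cite{Sarnak}. Efrat \cite{Efrat} obtained a version for surfaces with cusps. There the heat operator need not have a trace, and M\"uller \cite{Muller83,Muller98} defined a determinant by subtracting the heat operator of a model for the cusps.

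In dimension three, an early computation is due to Bytsenko, Cognola and Zerbini \cite{BCZ}. Friedman \cite{Friedman} evaluated M\"uller's determinant for orbifolds with one cusp and arbitrary finite-dimensional unitary representations. He first proves that the relative heat operator is of trace class, using Poisson summation and a weighted Hilbert--Schmidt factorization. He expresses its trace through the spectral decomposition and the Maa\ss--Selberg relations. He then applies the Selberg trace formula of \cite{FriedmanTrace} twice, to obtain a second-order differential equation for the logarithm of the determinant and to find the constants of integration.

Related determinants were studied by Park \cite{Park}, M\"uller and Pfaff \cite{MP}, and, on orbifolds, Fedosova \cite{Fedosova}. The closest argument to ours is that of Pfaff \cite{Pfaff} for torsion-free groups. He takes the Mellin transform of the geometric side of the trace formula term by term, as Fried \cite{Fried} did for closed manifolds. All of these treatments of cusps rest on the trace formula, and hence on the continuation of Eisenstein series.

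In this paper we prove Friedman's formula without that theory. The main observation is that the relative heat operator is the sum of a trace-class operator and a \emph{non-negative} operator. It is therefore of trace class as soon as its truncated traces converge, so a single geometric computation gives both the existence of the trace and its value. One Mellin transform then gives the determinant, with no constants left to determine.

Separating the constant term in the cusp from its orthogonal complement is an idea of Lax and Phillips \cite{LP} and Colin de Verdi\`ere \cite{CdV}. The orbital integrals and lattice sums below are those of Selberg's method, as in \cite[\S\S5.2, 6.5]{EGM} and \cite{FriedmanTrace}; we evaluate them in full. For a geometric treatment of regularized heat traces on surfaces, see Jorgenson and Lundelius \cite{JL}. Beyond textbook analysis, we assume only the basic geometry of cofinite groups and the formula for the heat kernel, both recalled in \S\ref{secHeat}.

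\subsection*{Main Results}
Let $\HH=\{(z,r): z\in\CC,\ r>0\}$ carry the metric $(|dz|^2+dr^2)/r^2$. Let $\Gamma<\mathrm{PSL}(2,\CC)$ be a cofinite Kleinian group whose cusps are all equivalent to $\infty$, and let $\chi$ be a unitary representation of $\Gamma$ on a space $V$ of dimension $n<\infty$. Write $\gi$ for the stabilizer of $\infty$. We identify its subgroup of translations with a lattice $\Lambda\subset\CC$. Let $V_\infty$ and $V'_\infty$ be the subspaces of $V$ fixed by $\gi$ and by $\Lambda$, and put
$$k=\dim V_\infty,\qquad l=\dim V'_\infty,\qquad m=[\gi:\Lambda].$$

Let $\hil$ be the Hilbert space of functions $f:\HH\to V$ that satisfy $f(\gamma P)=\chi(\gamma)f(P)$ and are square integrable modulo $\Gamma$. Let $\Delta\geq0$ be the self-adjoint Laplacian in $\hil$. We compare it with the Dirichlet Laplacian $\Delta_0$ on constant terms above a large height $Y$; the projection onto these is $\p$ (see \S\ref{ssModel}). The determinant is defined by
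\begin{equation}\label{eqDef}
\begin{gathered}
\theta(t)=\tr\left(e^{-t\Delta}-e^{-t\Delta_0}\p\right),\qquad
H(w,s)=\frac1{\Gamma(w)}\int_0^\infty t^{w-1}e^{t(1-s^2)}\theta(t)\,dt,\\
\log\det\left(\Delta-(1-s^2)\right)=-\frac{\partial H}{\partial w}(0,s).
\end{gathered}
\end{equation}
The integral is taken for $\R w>3/2$, $\R s>0$ and $\R(s^2)>1$. Other values are reached by analytic continuation, first in $w$ and then in $s$.

\begin{thm*}
The determinant \eqref{eqDef} is well defined for $\R s>1$, and
\begin{multline}\label{eqMain}
\log\det\left(\Delta-(1-s^2)\right)=\log Z(s,\Gamma,\chi)+s\,(k\log Y+C_1)\\
-\frac lm\log\Gamma(s+1)+\Omega(s)-\frac{C_2}2\log s-\frac23C_3s^3-D_1.
\end{multline}
Here $Z$ is the Selberg zeta-function \eqref{eqZ}, $\Omega$ is given by \eqref{eqOmega}, $C_1$ is given by \eqref{eqC1}, and
\begin{equation}\label{eqConstants}
C_2=-k-\frac lm,\qquad C_3=\frac{n\vol(\Gamma\backslash\HH)}{4\pi},\qquad D_1=-\frac lm\log\sqrt{2\pi}.
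\end{equation}
\end{thm*}

This is the main theorem of \cite{Friedman}, with the same hypotheses and the same determinant, but the formula printed there needs correction. We have changed the sign of $\log\Gamma(s+1)$, the values of $C_2$ and $D_1$, and the lattice constant $L$ that enters $C_1$. Appendix~\ref{appCompare} traces each difference to its source.

\begin{cor*}
If $\Gamma$ is also torsion-free and $\chi$ is a character whose restriction $\psi$ to $\Lambda$ is non-trivial, then, with $L$ as in \eqref{eqL},
$$\det\left(\Delta-(1-s^2)\right)=Z(s,\Gamma,\chi)\exp\left(-s^3\frac{\vol(\Gamma\backslash\HH)}{6\pi}+sL(\Lambda,\psi)\right).$$
\end{cor*}

\begin{cor*}
If $\Gamma$ is instead cocompact, then, with $C_E$ as in \eqref{eqCE},
$$\det\left(\Delta-(1-s^2)\right)=Z(s,\Gamma,\chi)\exp\left(-s^3\frac{n\vol(\Gamma\backslash\HH)}{6\pi}+sC_E\right).$$
\end{cor*}

\section{A General Criterion for the Relative Trace}

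The following lemma takes the place of heat kernel estimates in the cusp.

\begin{lem}\label{lemGeneral}
Let $p$ be an orthogonal projection in a separable Hilbert space $\hil$. Let $B$ and $B_0$ be non-negative self-adjoint operators in $\hil$ and $p\hil$ respectively, and let $\pi_1\leq\pi_2\leq\cdots$ be orthogonal projections tending strongly to the identity. Fix $t>0$ and put $W=e^{-tB}-e^{-tB_0}p$. Suppose that
\begin{enumerate}
\item the operators $Q(z)=(B-z)^{-1}p-(B_0-z)^{-1}p$, $z\notin[0,\infty)$, have uniformly bounded finite rank;
\item each $\pi_jW\pi_j$ is of trace class, and $\tr(\pi_jW\pi_j)$ has a finite limit.
\end{enumerate}
Then $W$ is of trace class, and $\tr W$ equals that limit.
\end{lem}

\begin{proof}
By Cauchy's formula,
$$X:=e^{-tB}p-e^{-tB_0}p=\frac1{2\pi i}\int e^{-tz}Q(z)\,dz,$$
where the path is the suitably oriented curve at distance $1$ from $[0,\infty)$. On this curve $Q$ is norm continuous and $\|Q\|\leq2$. By (1), it is also continuous and bounded in trace norm. So $X$ is of trace class. With $q=1-p$ we have $X^*q=pe^{-tB}q$, and therefore
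$$W=X+e^{-tB}q=(X+X^*q)+qe^{-tB}q.$$

Choose an orthonormal basis that contains a basis of each $\pi_j\hil$. The diagonal entries of $X+X^*q$ are absolutely summable. Those of $qe^{-tB}q$ are non-negative, so by (2) they are summable too. A non-negative operator with summable diagonal is of trace class. Hence so is $W$, and summing its diagonal gives $\tr W=\lim\tr(\pi_jW\pi_j)$.
\end{proof}

\section{The Heat Kernels of $\Delta$ and $\Delta_0$}\label{secHeat}

In this section we check the two hypotheses of Lemma~\ref{lemGeneral}, and in doing so compute $\theta(t)$.

\subsection{Notation}\label{ssNotation}
The facts about $\Gamma$ stated without proof in this subsection are standard; see \cite[Chapter~2 and \S5.2]{EGM}.

The elements of $\gi$ act by $(z,r)\mapsto(\epsilon^2z+b,r)$ with $|\epsilon|=1$. A fundamental domain $\mathcal P$ for their action on $\CC$ has area $|\Lambda|/m$, where $|\Lambda|$ is the covolume of $\Lambda$. For a cusp $c=\gamma\infty$, let $B_c(A)$ be the horoball $\gamma\{r>A\}$. We fix $Y$ so large that the $B_c(Y)$ are pairwise disjoint. There is a fundamental domain $\F$ for $\Gamma$ which, for each $A\geq Y$, is the disjoint union of $\F^A=\mathcal P\times(A,\infty)$ and a relatively compact set $\F_A$ outside all the $B_c(A)$.

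A parabolic element of $\Gamma$ fixes one cusp, and a loxodromic element (we include the hyperbolic ones) fixes none. An elliptic element fixes either two cusps or none, and is called \emph{cuspidal} in the first case. There are finitely many elliptic conjugacy classes. We write $\mC(\gamma)$ for the centralizer of $\gamma$ in $\Gamma$. An elliptic or loxodromic $\gamma$ is conjugate in $\mathrm{PSL}(2,\CC)$ to $\diag(a,a^{-1})$ with $a=a(\gamma)$ and $|a|\geq1$. We put $N(\gamma)=|a|^2$ and $\ell(\gamma)=\log N(\gamma)$.

\subsubsection{Lattice sums}
Let $\psi$ be a unitary character of $\Lambda$. Put $\delta_\psi=1$ if $\psi$ is trivial and $\delta_\psi=0$ otherwise. As $R\to\infty$,
\begin{equation}\label{eqGauss}
\sum_{\omega\in\Lambda,\ |\omega|\leq R}\psi(\omega)=\delta_\psi\frac{\pi R^2}{|\Lambda|}+O(R).
\end{equation}
For trivial $\psi$ this follows by comparing areas. If $\psi(\omega_0)\neq1$, multiplying the sum by $1-\psi(\omega_0)$ cancels all but $O(R)$ terms. Partial summation now shows that there is a constant $L(\Lambda,\psi)$ with
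\begin{equation}\label{eqL}
\frac{|\Lambda|}{2\pi}\sum_{0<|\omega|\leq R}\frac{\psi(\omega)}{|\omega|^2}=\delta_\psi\log R+L(\Lambda,\psi)+O(1/R).
\end{equation}
The restriction of $\chi$ to $\Lambda$ is a sum of characters $\psi_1,\dots,\psi_n$, exactly $l$ of them trivial. Put $L_\chi=\sum_{j=1}^nL(\Lambda,\psi_j)$.

For non-trivial $\psi$ the constant has a closed form, which the proof does not use. Let $\Lambda=\ZZ+\ZZ\tau$ with $\I\tau>0$, and let $\psi(\tau)=e^{2\pi iu}$, $\psi(1)=e^{2\pi iv}$. Kronecker's second limit formula \cite[Chapter~20]{Lang} says that $\I\tau\sum_{\omega\ne0}\psi(\omega)|\omega|^{-2\sigma}\to-2\pi\log|\mathfrak g_{-v,u}(\tau)|$ as $\sigma\to1^+$, where $\mathfrak g$ is the Siegel function. Abel's theorem for Dirichlet series then gives
\begin{equation}\label{eqSiegel}
L(\Lambda,\psi)=-\log|\mathfrak g_{-v,u}(\tau)|.
\end{equation}

\subsubsection{Loxodromic and non-cuspidal elliptic elements}\label{sssAxes}
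For an element of either kind, the subgroup of $\Gamma$ fixing both ends of its axis is $\langle T_0\rangle\times\langle E\rangle$. Here $T_0$ is loxodromic and $E$ is a rotation of finite order $m(T_0)\geq1$. For a loxodromic $T$ this subgroup is $\mC(T)$. For a non-cuspidal elliptic $R$ it has index $1$ or $2$ in $\mC(R)$, and a maximal finite subgroup $\mathcal E(R)$ of $\mC(R)$ has order $m(T_0)$ or $2m(T_0)$ accordingly. Summing over the non-cuspidal elliptic classes, put
\begin{equation}\label{eqCE}
C_E=\sum_{\{R\}}\frac{\tr\chi(R)\,\ell(T_0)}{|\mathcal E(R)|\,|a(R)-a(R)^{-1}|^2}.
\end{equation}
If $R$ rotates through the angle $\vartheta$, then $|a(R)-a(R)^{-1}|^2=4\sin^2(\vartheta/2)$.

\subsubsection{Cuspidal elliptic elements}
Let $g_1,\dots,g_d\in\gi$ represent the cuspidal elliptic classes of $\Gamma$, and let $\epsilon_i^2$ be the multiplier of $g_i$ on $\CC$. The groups $\mC(g_i)$ are finite. Write the second fixed point of $g_i$ as $\gamma_i\infty$ with $\gamma_i\in\Gamma$, and let $c_i$ be the lower left entry of $\gamma_i$. With $\eul$ denoting Euler's constant, put
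$$\alpha_i=\frac{\tr\chi(g_i)}{|\mC(g_i)|\,|1-\epsilon_i^2|^2},\qquad
\beta_i(x)=\frac{\sinh x}{\cosh x-1+\frac12|1-\epsilon_i^2|^2},$$
\begin{equation}\label{eqC1}
C_1=C_E+2\sum_{i=1}^d\alpha_i\log|c_i|+\frac{L_\chi-l\eul}m.
\end{equation}
In \cite{FriedmanTrace} the cuspidal elliptic classes are related to $k$ by means of the spectral decomposition. The relation can be proved by counting.

\begin{lem}\label{lemCount}
We have $l/m+2\sum_i\alpha_i=k$.
\end{lem}

\begin{proof}
The group $\Gamma$ acts on the pairs $(\gamma,c)$ in which $\gamma$ is elliptic and $c$ is a cusp fixed by $\gamma$. Put $f(\gamma)=\tr\chi(\gamma)/|1-a(\gamma)^2|^2$. We sum $f(\gamma)/|\mathrm{Stab}(\gamma,c)|$ over the orbits in two ways.

First take $\gamma=g_i$. The group $\mC(g_i)$ acts on two cusps, so the reciprocal orders of the stabilizers, one for each orbit, add up to $2/|\mC(g_i)|$. The sum is thus $2\sum_i\alpha_i$.

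Next take $c=\infty$. Conjugation by $\omega\in\Lambda$ changes $z\mapsto\epsilon^2z+b$ by adding $(1-\epsilon^2)\omega$ to $b$. Hence $\Lambda$ acts freely on the elliptic elements of $\gi$, and the $\gi$-class of $\gamma$ consists of $m/|\mathrm{Stab}(\gamma,\infty)|$ classes under $\Lambda$. The sum is therefore $1/m$ times the sum of $f$ over the $\Lambda$-classes. A coset $\Lambda\gamma\neq\Lambda$ contains $[\Lambda:(1-\epsilon^2)\Lambda]=|1-\epsilon^2|^2$ of these classes. So the sum of $f$ over them is the mean of the periodic function $\omega\mapsto\tr(\chi(\omega)\chi(\gamma))$. By \eqref{eqGauss}, the mean of $\chi(\omega)$ is the orthogonal projection onto $V'_\infty$. Adding $l/m$ for the trivial coset, we obtain
$$\frac lm+2\sum_i\alpha_i=\frac1m\sum_{\gamma\in\gi/\Lambda}\tr\left(\chi(\gamma)|_{V'_\infty}\right)=\dim V_\infty.\qedhere$$
\end{proof}

\subsection{The Truncated Heat Trace of $\Delta$}
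Put
$$G(x)=G_t(x)=\frac{e^{-t-x^2/4t}}{\sqrt{4\pi t}},\qquad
\beta(x)=\frac d{dx}\log\frac{2\sinh(x/2)}x=\frac12-\frac1x+\frac1{e^x-1}.$$
We collect several terms of the heat trace into one measure on $(0,\infty)$:
\begin{equation}\label{eqNu}
\nu=\nu_{\mathrm{lox}}+\Big(\sum_i\alpha_i\beta_i(x)+\frac lm\beta(x)\Big)dx,\qquad
\nu_{\mathrm{lox}}=\sum_{\{T\}}\frac{\tr\chi(T)\,\ell(T_0)}{m(T_0)\,|a(T)-a(T)^{-1}|^2}\,\delta_{\ell(T)}.
\end{equation}
The last sum runs over the loxodromic classes, and $\delta_\ell$ is the unit mass at $\ell$.

\begin{lem}\label{lemNu}
There are $O(e^{2x})$ loxodromic classes with $\ell(T)\leq x$. Moreover, $\int G_t\,d|\nu|=O(t^{1/2}+t^2)$ for all $t>0$.
\end{lem}

\begin{proof}
Fix $P_0\in\F_Y$. A ball of radius $x$ has volume $O(e^{2x})$, so $O(e^{2x})$ elements of $\Gamma$ move $P_0$ by at most $x$. A complete geodesic cannot lie in a disjoint union of open horoballs. Each loxodromic class therefore contains a $T$ whose axis meets $\overline{\F_Y}$, and then $d(P_0,TP_0)\leq\ell(T)+2\operatorname{diam}\F_Y$. This proves the first claim.

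In particular, the lengths $\ell(T)$ are bounded away from $0$, and the masses in $\nu_{\mathrm{lox}}$ are $O(\ell(T)e^{-\ell(T)})$. The functions $\beta_i$ and $\beta$ are $O(x)$. Hence $|\nu|((0,x])\leq Cx^2e^x$ for all $x>0$, and
$$\int G_t\,d|\nu|\leq-C\int_0^\infty G_t'(x)x^2e^x\,dx
=\frac C{2t}\int_0^\infty x^3\frac{e^{-(x-2t)^2/4t}}{\sqrt{4\pi t}}\,dx=O(t^{1/2}+t^2).\qedhere$$
\end{proof}

The heat kernel of $\HH$ at distance $x$ is \cite[\S5.7]{Davies}
\begin{equation}\label{eqHeat}
u_t(x)=-\frac{G_t'(x)}{2\pi\sinh x},\qquad u_t(0)=\frac{e^{-t}}{(4\pi t)^{3/2}}.
\end{equation}
By the method of images, $e^{-t\Delta}$ has the kernel $K_t(P,Q)=\sum_{\gamma\in\Gamma}\chi(\gamma)u_t(d(P,\gamma Q))$. The series converges locally uniformly by the orbit count above. Let $\pi_A$ be multiplication by the indicator of $\Gamma\F_A$. By the semigroup law, the squared Hilbert--Schmidt norm of $\pi_Ae^{-t\Delta/2}$ is $\int_{\F_A}\tr K_t(P,P)\,dv$, which is finite. So $\pi_Ae^{-t\Delta}\pi_A$ is of trace class, and this integral is its trace.

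\begin{prop}\label{propTrunc}
For fixed $t>0$ and $A\to\infty$,
\begin{multline*}
\tr(\pi_Ae^{-t\Delta}\pi_A)=n\vol(\F)u_t(0)
+G(0)\Big(k\log A+C_1+\frac l{2m}(\log4t+\eul)\Big)+\int G\,d\nu+o(1).
\end{multline*}
\end{prop}

\begin{proof}
The identity element contributes $n\vol(\F)u_t(0)+o(1)$. For $\gamma\neq1$, let $U_\gamma$ be $\HH$ with the horoballs $B_c(A)$ removed at the cusps $c$ \emph{fixed by $\gamma$}. We shall evaluate
$$I(A)=\sum_{\gamma\neq1}\tr\chi(\gamma)\int_{\F\cap U_\gamma}u_t(d(P,\gamma P))\,dv(P).$$
For trivial $\chi$ all terms are non-negative, and the evaluation below shows that $I(A)$ is finite for every $A\geq Y$. Since $|\tr\chi|\leq n$, this justifies all rearrangements for general $\chi$.

Up to a null set, $\F\cap U_\gamma$ is $\F_A$ if $\gamma\in\gi$, and is $\F$ otherwise. So $I(A)$ differs from the contribution of the elements $\gamma\ne1$ to the trace by
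$$\int_{\F^A}\sum_{\gamma\notin\gi}\tr\chi(\gamma)\,u_t(d(P,\gamma P))\,dv(P).$$
The integrand does not depend on $A$, and it is integrable on $\F^Y$ because $I(Y)$ converges absolutely. The difference is therefore $o(1)$.

\smallskip
\emph{Elements with an axis.} We have $U_{\sigma\gamma\sigma^{-1}}=\sigma U_\gamma$ for $\sigma\in\Gamma$. Hence the class of $\gamma$ contributes $\tr\chi(\gamma)J(\gamma)$ to $I(A)$, where $J(\gamma)$ is the integral of $u_t(d(P,\gamma P))$ over $\mC(\gamma)\backslash U_\gamma$. Conjugate $\gamma$ to $\diag(a,a^{-1})$ and use the cylindrical coordinates
$$z=e^{y+i\varphi}\tanh\rho,\qquad r=\frac{e^y}{\cosh\rho},\qquad dv=\sinh\rho\cosh\rho\,d\rho\,dy\,d\varphi.$$
Since $\gamma(z,r)=(a^2z,|a|^2r)$, the displacement $x=d(P,\gamma P)$ satisfies
\begin{equation}\label{eqDisp}
\cosh x=\frac{|1-a^2|^2|z|^2+(1+|a|^4)r^2}{2|a|^2r^2}=\cosh\ell(\gamma)+\tfrac12|a-a^{-1}|^2\sinh^2\rho.
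\end{equation}
Use $x$ in place of $\rho$, and let $2\pi\lambda(x)$ be the $dy\,d\varphi$-area of the section of $\mC(\gamma)\backslash U_\gamma$ at displacement $x$. The Jacobian cancels the factor $\sinh x$ in \eqref{eqHeat}, leaving
\begin{equation}\label{eqAxis}
J(\gamma)=-\frac1{|a-a^{-1}|^2}\int_{\ell(\gamma)}^\infty\lambda(x)G'(x)\,dx.
\end{equation}
By \S\ref{sssAxes}, $\lambda$ is the constant $\ell(T_0)/m(T_0)$ for a loxodromic element, and the constant $\ell(T_0)/|\mathcal E(R)|$ for a non-cuspidal elliptic $R$. These classes therefore contribute $\int G\,d\nu_{\mathrm{lox}}+C_EG(0)$.

For $\gamma=g_i$, conjugate by a translation so that $\gamma_i\infty=0$. This does not change $c_i$, and the height of $\gamma_i^{-1}P$ is
$$\frac r{|c_i|^2(|z|^2+r^2)}=\frac{e^{-y}}{|c_i|^2\cosh\rho}.$$
Removing the two disjoint horoballs leaves $-\log(|c_i|^2A\cosh\rho)\leq y\leq\log(A\cosh\rho)$. Thus
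$$|\mC(g_i)|\,\lambda(x)=2\log(|c_i|A)+\log\cosh^2\rho.$$
By \eqref{eqDisp}, the derivative of the right side in $x$ is $\beta_i(x)$. Integrating \eqref{eqAxis} by parts, we find that the class of $g_i$ contributes
\begin{equation}\label{eqCusp}
\alpha_i\Big(2G(0)\log(|c_i|A)+\int_0^\infty G\beta_i\,dx\Big).
\end{equation}

\smallskip
\emph{Parabolic elements.} Group these by the cusp they fix. Their contribution unfolds to
$$\frac{|\Lambda|}m\sum_{\omega\in\Lambda,\ \omega\neq0}\tr\chi(\omega)\int_0^Au_t(x)\frac{dr}{r^3},
\qquad\text{where }\ 2\sinh\frac x2=\frac{|\omega|}r.$$
Again use $x$ as the variable, so that $dr/r^3=-|\omega|^{-2}\sinh x\,dx$. The expression becomes
\begin{equation}\label{eqParExact}
-\frac1m\int_0^\infty S\Big(2A\sinh\frac x2\Big)G'(x)\,dx,\qquad
S(R)=\frac{|\Lambda|}{2\pi}\sum_{0<|\omega|\leq R}\frac{\tr\chi(\omega)}{|\omega|^2}.
\end{equation}
By \eqref{eqL}, the error $S(R)-l\log R-L_\chi$ tends to $0$ as $R\to\infty$, and it is $O(1+\log^+(1/R))$ for all $R>0$. For $A\geq1$ we have $2A\sinh(x/2)\geq x$. Dominated convergence therefore lets us replace $S(R)$ by $l\log R+L_\chi$, at a cost of $o(1)$.

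The substitution $\xi=x^2/4t$ and an integration by parts give, respectively,
\begin{gather*}
-\int_0^\infty G'(x)\log x\,dx=\frac{G(0)}2\int_0^\infty e^{-\xi}\log(4t\xi)\,d\xi=\frac{G(0)}2(\log4t-\eul),\\
-\int_0^\infty G'(x)\log\frac{2\sinh(x/2)}x\,dx=\int_0^\infty G\beta\,dx.
\end{gather*}
So the parabolic elements contribute
\begin{equation}\label{eqPar}
\frac{G(0)}m\Big(l\log A+L_\chi+\frac l2(\log4t-\eul)\Big)+\frac lm\int_0^\infty G\beta\,dx+o(1).
\end{equation}
Now add the contributions. By Lemma~\ref{lemCount}, the coefficients of $G(0)\log A$ in \eqref{eqCusp} and \eqref{eqPar} sum to $k$.
\end{proof}

\subsection{The Operator $\Delta_0$}\label{ssModel}
Let $\hil_0\subset\hil$ consist of the functions that vanish on $\F_Y$ and, on $\F^Y$, depend only on $r$ and take values in $V_\infty$. Up to a constant factor in the norm, $\hil_0=L^2((Y,\infty),r^{-3}dr;V_\infty)$. The orthogonal projection $\p$ onto $\hil_0$ averages over $\mathcal P$ and projects onto $V_\infty$. The operator $\Delta_0$ is
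$$D=-r^2\frac{d^2}{dr^2}+r\frac d{dr},$$
acting in $\hil_0$ with the Dirichlet condition at $r=Y$.

The substitution $f(r)=r\phi(y)$, $y=\log(r/Y)$, turns $\Delta_0$ into $k$ copies of the Dirichlet operator $1-d^2/dy^2$ in $L^2(0,\infty)$. The heat kernel of this operator is $G(y-y')-G(y+y')$. Hence
\begin{equation}\label{eqModel}
\tr(\pi_Ae^{-t\Delta_0}\p\pi_A)=k\int_0^{\log(A/Y)}\big(G(0)-G(2y)\big)\,dy
=kG(0)\log\frac AY-\frac k4e^{-t}+o(1).
\end{equation}

\subsection{The Regularized Trace}

\begin{thm}\label{thmTrace}
For every $t>0$ the operator $e^{-t\Delta}-e^{-t\Delta_0}\p$ is of trace class, and
$$\theta(t)=n\vol(\F)u_t(0)+\frac k4e^{-t}
+G_t(0)\Big(k\log Y+C_1+\frac l{2m}(\log4t+\eul)\Big)+\int G_t\,d\nu.$$
\end{thm}

\begin{proof}
We apply Lemma~\ref{lemGeneral} to $\Delta$, $\Delta_0$, $\p$ and the projections $\pi_{Y+j}$. Subtracting \eqref{eqModel} from Proposition~\ref{propTrunc} gives hypothesis (2), with the stated limit.

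For hypothesis (1), regard $f\in C_c^\infty((Y,\infty);V_\infty)$ as an element of $\hil_0$. It is smooth on $\HH$ and compactly supported modulo $\Gamma$. So it lies in the domains of both operators, and $\Delta f=\Delta_0f=Df$. It follows that
$$Q(z)(D-z)f=f-f=0.$$
The operator $Q(z)$ also vanishes on $\hil_0^\perp$. A vector of $\hil_0$ orthogonal to every $(D-z)f$ is a weak solution of the second-order ordinary differential equation $(D-\bar z)h=0$ with values in $V_\infty$. These solutions form a space of dimension $2k$. Hence $Q(z)$ has rank at most $2k$.
\end{proof}

\section{The Relative Determinant}

Fix $s$ with $\R s>0$ and $\R(s^2)>1$. For a function $f$ of $t$, put
$$M_f(w)=\int_0^\infty t^{w-1}e^{t(1-s^2)}f(t)\,dt,\qquad
\D[f]=-\frac d{dw}\Big|_{w=0}\frac{M_f(w)}{\Gamma(w)}.$$
The functional $\D$ is linear, and $\log\det(\Delta-(1-s^2))=\D[\theta]$. If $M_f$ itself is regular at $0$, then $\D[f]=-M_f(0)$.

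\begin{lem}\label{lemMellin}
For each of the five functions $f$ below, $M_f(w)$ converges for $\R w>3/2$, and $M_f(w)/\Gamma(w)$ continues meromorphically to $\R w>-1/2$ and is regular at $0$. We have
\begin{gather*}
\D[e^{-t}]=2\log s,\qquad \D[G_t(0)]=s,\qquad \D[u_t(0)]=-\frac{s^3}{6\pi},\\
\D\big[\tfrac12G_t(0)(\log4t+\eul)\big]=s-s\log s,\qquad
\D\Big[\int G_t\,d\nu\Big]=-\int\frac{e^{-sx}}x\,d\nu(x).
\end{gather*}
\end{lem}

\begin{proof}
For $f=t^{-b}e^{-t}$ we have $M_f(w)=\Gamma(w-b)s^{2b-2w}$. Since $\Gamma(-\frac12)=-2\sqrt\pi$ and $\Gamma(-\frac32)=\frac43\sqrt\pi$, the cases $b=0,\frac12,\frac32$ give the first three formulas.

Multiplying $f$ by $\log t$ differentiates $M_f$. Therefore
$$\D[G_t(0)\log t]=s\Big(\frac{\Gamma'}{\Gamma}\big(-\tfrac12\big)-2\log s\Big)=s\,(2-\eul-\log4-2\log s),$$
which gives the fourth.

For $f=\int G_t\,d\nu$, Lemma~\ref{lemNu} shows that the double integral $M_f(w)$ converges absolutely for $\R w>-1/2$. At $w=0$ we integrate first in $t$, using the Laplace transform
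$$\int_0^\infty e^{-s^2t}\frac{e^{-x^2/4t}}{\sqrt{4\pi t}}\frac{dt}t=\frac{e^{-sx}}x.\qedhere$$
\end{proof}

\section{Selberg's Zeta-Function and the Determinant}

\subsection{The Selberg Zeta-Function}
Choose one axis from each $\Gamma$-orbit of oriented loxodromic axes. Take $T_0$ and $E$ for this axis as in \S\ref{sssAxes}, with $T_0$ translating in the positive direction. Conjugate them simultaneously to $\diag(a,a^{-1})$ and $\diag(\zeta,\zeta^{-1})$, with $|a|>1$. Let $\mathfrak t_j$ and $\mathfrak t'_j$ be the eigenvalues of $\chi(T_0)$ and $\chi(E)$ in a common eigenbasis. For $\R s>1$ the Selberg zeta-function is
\begin{equation}\label{eqZ}
Z(s,\Gamma,\chi)=\prod_{T_0}\ \prod_{j=1}^n\ \prod_{\substack{b,c\geq0\\ \mathfrak t'_j\zeta^{2c-2b}=1}}
\left(1-\mathfrak t_j\,a^{-2b}\,\bar a^{-2c}N(T_0)^{-s-1}\right).
\end{equation}

The elements $T=T_0^hE^v$, with $h\geq1$ and $0\leq v<m(T_0)$, represent each loxodromic class once, and $a(T)=a^h\zeta^v$. Expand the logarithm of each factor of \eqref{eqZ}, and detect the condition on $b,c$ by the average $m(T_0)^{-1}\sum_v(\mathfrak t'_j\zeta^{2c-2b})^v$. Summing the geometric series in $b$ and $c$ gives
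\begin{equation}\label{eqLogZ}
\log Z(s,\Gamma,\chi)=-\sum_{T=T_0^hE^v}\frac{\tr\chi(T)\,N(T)^{-s-1}}{h\,m(T_0)\,|1-a(T)^{-2}|^2}
=-\int\frac{e^{-sx}}x\,d\nu_{\mathrm{lox}}(x).
\end{equation}
In the last step we used $h=\ell(T)/\ell(T_0)$ and $N(T)|1-a(T)^{-2}|^2=|a(T)-a(T)^{-1}|^2$. By the count in Lemma~\ref{lemNu}, all the series converge absolutely and locally uniformly for $\R s>1$.

\subsection{The Determinant Formula}
The cuspidal elliptic elements enter through the function
\begin{equation}\label{eqOmega}
\Omega(s)=-\sum_{i=1}^d\alpha_i\int_0^\infty\frac{e^{-sx}}x\beta_i(x)\,dx,
\end{equation}
which is holomorphic for $\R s>0$. The corresponding integral of $\beta$ is given by Binet's first formula \cite[\S12.31]{WW}:
\begin{equation}\label{eqBinet}
\int_0^\infty\frac{e^{-sx}}x\beta(x)\,dx=\log\Gamma(s+1)-\big(s+\tfrac12\big)\log s+s-\log\sqrt{2\pi},\qquad\R s>0.
\end{equation}

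\begin{thm}\label{thmMain}
Formula \eqref{eqMain}, with the constants \eqref{eqConstants} and \eqref{eqC1}, holds for $\R s>1$.
\end{thm}

\begin{proof}
Suppose first that $\R(s^2)>1$ as well. By Theorem~\ref{thmTrace} and Lemma~\ref{lemMellin}, $H(w,s)$ is regular at $w=0$, and
$$\D[\theta]=-\frac{n\vol(\F)}{6\pi}s^3+\frac k2\log s+s\,(k\log Y+C_1)+\frac lm(s-s\log s)-\int\frac{e^{-sx}}x\,d\nu(x).$$
By \eqref{eqNu} and \eqref{eqLogZ}--\eqref{eqBinet}, the last two terms add up to
$$\log Z(s,\Gamma,\chi)+\Omega(s)+\frac lm\Big(-\log\Gamma(s+1)+\frac12\log s+\log\sqrt{2\pi}\Big).$$
This is \eqref{eqMain}. Its right side is holomorphic for $\R s>1$, and so continues the determinant to that half-plane.
\end{proof}

\begin{proof}[Proof of the corollaries]
In the first corollary there are no elliptic elements, $m=n=1$ and $k=l=0$. So $C_1=L(\Lambda,\psi)$, while $\Omega$, $C_2$ and $D_1$ vanish.

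In the second there are no horoballs, so $\p=0$ and $\pi_A=1$. Formula \eqref{eqAxis} gives
$$\theta(t)=n\vol(\F)u_t(0)+C_EG_t(0)+\int G_t\,d\nu_{\mathrm{lox}},$$
and we apply Lemma~\ref{lemMellin} and \eqref{eqLogZ} with $\nu=\nu_{\mathrm{lox}}$.
\end{proof}

\appendix
\section{Comparison with Friedman's Formula}\label{appCompare}

This appendix is not used in the proofs. Numbers refer to the arXiv version of \cite{Friedman}, whose main result is Theorem~5.2. We read the reduced system of primitive elements in its definition of $Z$ as one element for each orbit of oriented axes, as its Lemma~5.1 requires. Then $Z$, $\Omega$, $C_E$ and $C_3$ agree with ours. Its $C_1$ has the form \eqref{eqC1}, with $\eta_\infty/2$ written for $L(\Lambda,1)$. There are four differences.

\begin{enumerate}
\item \emph{The sign of $\log\Gamma(s+1)$.} The term containing $\Gamma'/\Gamma(s+1)$ changes sign between equation (5.4) of \cite{Friedman} and the next display. Keeping the sign of (5.4) gives ours. When $l>0$, no choice of constants makes the printed sign valid, because $\log\Gamma(s+1)$ is not a linear combination of $1$, $\log s$, $s$ and $s^3$.

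\item \emph{The constant $C_2$.} The printed value is $\tr\mathfrak S(0)-l/m$, where $\mathfrak S$ is the scattering matrix. The spectral expression for $H(w,s)$ in \cite{Friedman} contains the term $\frac14(\tr\mathfrak S(0)+k)s^{-2w}$, which is dropped in equation (5.2) there. Restoring it adds $\frac12(\tr\mathfrak S(0)+k)\log s$ to the logarithm of the determinant. The scattering matrix then cancels, and $C_2$ becomes $-k-l/m$.

\item \emph{The constant $D_1$.} The printed value is $\eul+\log4-2+(l/m)\log\sqrt{2\pi}$. The last term changes sign along with (1). The number $\eul+\log4-2$ occurs in \cite[Lemma~4.4]{Friedman} only as a multiplier of $(s^2-1)^{1/2}$, so it contributes no constant term. It is also absent from the corollaries of that paper.

\item \emph{The constant $L(\Lambda,\psi)$ for non-trivial $\psi$.} The printed value lacks the factor $|\Lambda|/2\pi$ of \eqref{eqL}. By \eqref{eqParExact}, this factor is the same for all characters, and for the trivial one it is already included in $\eta_\infty/2$. The parameters $u$ and $v$ are also interchanged relative to \eqref{eqSiegel}.
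\end{enumerate}

Finally, the cocompact corollary in the introduction of \cite{Friedman} omits the factor $n=\dim V$, which is present in its $C_3$.

\end{document}
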